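\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTf}{\mathrm{OPT}_{\mathrm{fair}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\avg}{avg}

\title{A Short Proof for Fair Clustering in the Sliding Window Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

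\begin{abstract}
Cohen-Addad, Jiang, Yang, Zhang and Zhou showed that the optimal cost of proportionally fair clustering cannot be approximated over a sliding window in sublinear space. They also showed that $(1+\eps)$-approximate centers can be maintained in space polylogarithmic in the window size once the fairness constraints may be violated by a factor $1\pm\eps$. We give short, self-contained proofs of both results. Our algorithm places each arriving point in a ring, and keeps an approximate count and a uniform sample for each ring. It needs neither online coresets nor merge-and-reduce, and the only concentration bound in the analysis is Hoeffding's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Clustering summarizes a dataset by a few representative points. In $(k,z)$-clustering, one divides a set of points in $\R^d$ into $k$ clusters and picks a center for each, so as to minimize the sum of the $z$-th powers of the distances from the points to their centers. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

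\textbf{Fair clustering.}
When the points describe people, a cheap clustering may separate demographic groups from each other. To prevent this, $(\alpha,\beta)$-fair clustering~\cite{CKLV17,BCFN19} requires group $j$ to make up between an $\alpha_j$ and a $\beta_j$ fraction of every cluster. A point can then no longer simply go to its nearest center. Even for fixed centers, the cost depends on the dataset as a whole.

\textbf{The sliding window model.}
In this model~\cite{DGIM02}, points arrive one by one and only the last $m$ of them count. The algorithm must use far less than $m$ space, so in general it does not know which point has just expired. It can estimate how many points of a group lie in a region, but it cannot count them exactly. This is what makes fairness difficult to enforce.

\subsection{Our Results}

Cohen-Addad, Jiang, Yang, Zhang and Zhou~\cite{CJYZZ25} proved two theorems about fair clustering in this model, and we give simpler proofs of both. The points lie in $[\Delta]^d$, and $z$ is a fixed positive integer. The first theorem rules out exact fairness.

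\begin{theorem}[{\cite[Theorem 1.1]{CJYZZ25}}]
\label{thm:lb}
Let $k,\Delta\ge2$ and let $m$ be even. Suppose that a sliding-window algorithm reports, with probability at least $2/3$, the optimal cost of fair $(k,z)$-clustering up to some finite factor, or up to additive error $\Delta/2-1$. Then it uses $\Omega(m)$ bits.
\end{theorem}

The original proof uses a balanced version of Augmented Index. If each bit is encoded by a pair of points, one from each of two groups, then plain Index suffices; see Appendix~\ref{app:lb}.

Our main subject is the second theorem, which says that a little slack removes the obstacle. The \emph{type} of a point is the set of groups containing it, and $L$ is the number of types that occur.

\begin{theorem}[{\cite[Theorem 1.2]{CJYZZ25}}]
\label{thm:main}
For all $\eps,\delta\in(0,1)$ there is a sliding-window algorithm with space $L\cdot\poly(\eps^{-1}kd\log(m\Delta/\delta))$ that outputs $k$ centers $C$ after each insertion. At any given time, with probability at least $1-\delta$, the window has a $((1-\eps)\alpha,(1+\eps)\beta)$-fair clustering whose cost with centers $C$ is at most $1+\eps$ times the optimal $(\alpha,\beta)$-fair cost.
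\end{theorem}

Taking $\delta=1/\poly(m)$ gives the high-probability statement of~\cite{CJYZZ25}. The dependence on $\log m$ is suppressed in their Theorem~1.2 and explicit in their Theorem~4.1, the coreset theorem from which it is derived. We recover that coreset theorem too. As in their work, extracting the centers takes exponential time. We have not optimized the degree of the polynomial.

The proof in~\cite{CJYZZ25} applies merge-and-reduce to online coresets of the reversed stream. It therefore samples weighted points with unequal probabilities, and the sample has the wrong total weight. Its analysis needs a theory of partial assignments and a martingale inequality. We avoid these steps by sampling only original points, and only uniformly.

\textbf{Overview of the proof.}
There are three steps.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item We divide the window into rings around a few \emph{anchors}. Each arriving point pays for its distance to the recent anchors out of a random budget, and a point that cannot pay becomes an anchor. The total payment is bounded by the budgets, so only the number of anchors needs a probabilistic argument.
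\item For each ring we keep an approximate count and a uniform sample. One application of linear programming duality bounds the effect of both the sampling error and the counting error.
\item We find the best fair solution for the approximate counts. In each ring, we let the cluster with the largest share absorb the counting error. This is the only step that violates fairness. It also yields a true partition of the window, whereas the argument in~\cite{CJYZZ25} works with fractional assignments.
\end{enumerate}

\subsection{Related Work}

\textbf{Fairness.}
Coresets for fair clustering were introduced in~\cite{SSS19,HJV19}. Uniform sampling from rings is due to Chen~\cite{Che09}, and was extended to capacity and fairness constraints in~\cite{CL19,BFS21,BCJ22}. Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW26} recently simplified and sharpened this offline analysis by proving concentration for the dual of the assignment problem, after truncating far centers; see also~\cite{PSS26}. Our Lemma~\ref{lem:ring} is a coarse, single-ring version of their argument, extended to perturbed counts and proved here in full. Substituting their analysis into~\cite{CJYZZ25} would still leave the online coresets, the weighted sampling and the merge-and-reduce layer in place.

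\textbf{Clustering in data streams and the sliding window model.}
Without constraints, constant-factor approximations on sliding windows appear in~\cite{BLLM16,BELVZ20}, and $(1+\eps)$-approximations in~\cite{EMMZ22,WZZ23}. The closest algorithm to ours is that of Borassi, Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam~\cite{BELVZ20}. For each guess of the optimum, they maintain two consecutive Meyerson sketches~\cite{Mey01}, with an approximate count at each center. We take the guesses and the counts from them. We replace the two sketches by one queue of anchors, as is done for $k$-center in~\cite{CSS16}, and Meyerson's coin flips by a random budget. Our bound on the number of anchors follows the pattern of adaptive sampling~\cite{ADK09}. Our sampler attaches reservoir samples~\cite{Vit85} to the wave of Gibbons and Tirthapura~\cite{GT04}.

\section{Preliminaries}
\label{sec:prelim}

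\textbf{Notations.}
Constants in $O(\cdot)$ depend only on $z$. Points are identified by their arrival times, so several may share a location. Centers are tuples $C=(c_1,\dots,c_k)$ of points of $\R^d$. For a nonnegative vector $x$, let $|x|=\sum_i x_i$. The notation $x'\in(1\pm\eta)x$ is meant entrywise. Let $\rho(u)$ be the least element of $\{0,1,2,4,8,\dots\}$ that is at least $u$. If $u$ is a distance between points of $[\Delta]^d$, then $u\le\rho(u)\le2u$, and $\rho(u)$ takes one of at most
\[
J:=\lceil\log_2(\sqrt d\,\Delta)\rceil+2
\]
values.

\begin{definition}[$(\alpha,\beta)$-fair clustering]
Let $P_1,\dots,P_\ell$ be groups, possibly overlapping. A clustering of $W$ is a partition into $k$ possibly empty sets $W_1,\dots,W_k$. Its cost with centers $C$ is $\sum_i\sum_{p\in W_i}\|p-c_i\|^z$. It is $(\alpha,\beta)$-fair if $\alpha_j|W_i|\le|W_i\cap P_j|\le\beta_j|W_i|$ for all $i$ and $j$.
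\end{definition}

\textbf{Streaming model.}
The stream is fixed in advance, and each point arrives with its type. We count space in words, each holding a type or $O(\log(mkd\Delta/(\eps\delta)))$ bits. Throughout, we fix a time and let $W$ be the window at that time. We write $\OPTf$ for the least cost of an $(\alpha,\beta)$-fair clustering of $W$, and $\OPT$ for the least cost without constraints.

\begin{definition}[Cost with assignment constraints]
Let $X$ have weights $w$, and let $\Gamma\in\R^k_{\ge0}$ have the same total weight. Then $\cost(X,C,\Gamma)$ is the minimum of $\sum_{p,i}\sigma(p,i)\|p-c_i\|^z$ over all $\sigma\ge0$ with $\sum_i\sigma(p,i)=w(p)$ and $\sum_p\sigma(p,i)=\Gamma_i$. If $X$ is an unweighted multiset, we give each of its elements the weight $|\Gamma|/|X|$.
\end{definition}

This is a transportation problem. If the weights are all $1$ and $\Gamma$ is integral, it has an integral optimum, which is a clustering with cluster sizes $\Gamma$.

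\begin{definition}[Assignment-preserving coreset]
A weighted subset $S\subseteq W$ of total weight $|W|$ is an assignment-preserving $\eps$-coreset if $\cost(S,C,\Gamma)\in(1\pm\eps)\cost(W,C,\Gamma)$ for all $C$ and all $\Gamma$ with $|\Gamma|=|W|$.
\end{definition}

\section{An Assignment-Preserving Sketch}
\label{sec:sketch}

We may assume that $\eps\le1/2$ is below a small constant depending on $z$. We prove bounds of the form $1\pm O(\eps)$ and rescale $\eps$ at the end. Set
\[
K=2kJ+2\Big\lceil\log_2\frac2\delta\Big\rceil,\qquad
\eta=\frac{\eps^{z+1}}{K},\qquad
\xi=\frac{\eta}{2k},\qquad
T=\Theta\Big(\eta^{-2}\Big(kd\log\frac1\eta+\log\frac {2m}\delta\Big)\Big),
\]
with a sufficiently large constant in $T$.

The sketch divides $W$ into a family $\calR$ of nonempty sets called \emph{rings}, and stores a multiset $S_R$ of $T$ points from each ring $R$. A nonnegative matrix $x$ with rows $x_R\in\R^k$, $R\in\calR$, specifies how much of each ring goes to each center. Its true and estimated costs are
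\[
F(C,x)=\sum_{R\in\calR}\cost(R,C,x_R),\qquad
\widetilde F(C,x)=\sum_{R\in\calR}\cost(S_R,C,x_R).
\]
The main claim of this section is that the estimate is accurate even if $x$ is slightly perturbed.

\begin{lemma}
\label{lem:sketch}
There is a sliding-window algorithm with space $L\cdot\poly(\eps^{-1}kd\log(m\Delta/\delta))$ for which the following holds with probability at least $1-\delta$. The window is partitioned into rings, each of a single type. For each ring $R$, the algorithm holds its type, the multiset $S_R$, and an integer $\tilde n_R$, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\tilde n_R\le|R|\le(1+\xi)\tilde n_R$ for all $R$;
\item for all $C$, all $x$ with row sums $|x_R|=|R|$, and all $\tilde x\in(1\pm\eta)x$, we have
\[
\widetilde F(C,\tilde x)\in(1\pm O(\eps))F(C,x).
\]
\end{enumerate}
\end{lemma}

\textbf{Algorithm for Lemma~\ref{lem:sketch}.}
Run Algorithm~\ref{alg:rings} for every \emph{guess} $\lambda\in\{1,2,4,\dots\}$ up to $32m(8\sqrt d\,\Delta)^z$. It gives each point $p$ an anchor $a_p$ and a radius $r_p\ge\|p-a_p\|$. The \emph{address} of $p$ consists of $a_p$, $r_p$ and the type of $p$. Each address has its own copy of the sampler in Lemma~\ref{lem:sampler}, created on first use.

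Call a guess \emph{valid} if fewer than $K$ points of $W$ became anchors. The algorithm can test this from the ages of its anchors. To answer a query it uses the least valid guess, and the rings are the nonempty sets of points of $W$ with a common address.

\begin{algorithm}[ht]
\caption{Forming rings for the guess $\lambda$}
\label{alg:rings}
\begin{algorithmic}
\State start with no anchors and with budget $b\gets0$
\For{each arriving point $p$}
  \State $a_p\gets$ the anchor closest to $p$ among the $K$ newest anchors
  \State $r_p\gets\rho(\|p-a_p\|)$ \Comment{$r_p\gets\infty$ if there is no anchor yet}
  \If{$r_p^z\le b$}
    \State $b\gets b-r_p^z$
  \Else
    \State make $p$ an anchor, and set $a_p\gets p$, $r_p\gets0$
    \State draw a new budget $b$ uniformly from $\{0,1,\dots,\lambda-1\}$
  \EndIf
  \State pass $p$ to the sampler of its address
  \State discard all but the $2K$ newest anchors, together with their samplers
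\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:anchors}
With probability at least $1-\delta/2$ there is a valid guess, and the least one satisfies $\sum_{p\in W}r_p^z\le O(K)\cdot\OPT$. For a valid guess, no point of $W$ has had its anchor discarded.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is valid. When $p\in W$ arrived, $a_p$ was among the $K$ newest anchors. Fewer than $K$ anchors have been created since, so $a_p$ is still stored. The points of $W$ were paid for out of at most $K$ budgets, so $\sum_{p\in W}r_p^z\le K(\lambda-1)$. It remains to find a valid guess with $\lambda-1=O(\OPT)$.

Take optimal unconstrained centers for $W$ and move each to its nearest point of $[\Delta]^d$. This at most doubles its distance to any input point. For $p\in W$, let $c(p)$ be the nearest moved center and let $s_p=\rho(\|p-c(p)\|)$. Call $(c(p),s_p)$ the \emph{label} of $p$. There are at most $kJ\le K/2$ labels, and $p$ is within distance $2s_p$ of every point with the same label. Put
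\[
V=\sum_{p\in W}(2s_p)^z\le8^z\,\OPT,
\]
and let $\lambda$ be the least guess with $\lambda\ge16V$. Then $\lambda-1\le32V$, also when $V=0$.

For $2\le i\le K$, let $E_i$ be the event that $W$ contains an $i$-th anchor and that this anchor has the same label as an earlier anchor in $W$. Condition on the run up to the creation of the $(i-1)$-th anchor in $W$, just before the new budget $b$ is drawn. (If there is no such anchor, $E_i$ fails.) The $K$ newest anchors now include all $i-1$ anchors in $W$, and they stay the same until the next anchor is created. For each later point $p\in W$, let $u_p$ be its distance to these $K$ anchors, rounded up by $\rho$. Then $p$ is the next anchor exactly when
\[
t_p\le b<t_p+u_p^z,
\]
where $t_p$ is the sum of $u_q^z$ over the points $q$ strictly between the last anchor and $p$. This has probability at most $u_p^z/\lambda$. If $p$ has the label of one of the $i-1$ anchors, then $u_p\le2s_p$. Summing over such $p$, the conditional probability of $E_i$ is at most $V/\lambda\le1/16$.

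The conditioning determines $E_2,\dots,E_{i-1}$, so any given $K/2$ of the events hold together with probability at most $16^{-K/2}$. If $\lambda$ is not valid, then at least $K/2$ of the first $K$ anchors in $W$ repeat a label. This has probability at most $2^K\cdot16^{-K/2}=2^{-K}\le\delta/2$.
\end{proof}

\begin{lemma}
\label{lem:sampler}
There is a sampler with space $O(\xi^{-1}Td\log(2m))$ that reads a substream and does the following. If the substream has no point in $W$, it says so. If it has $n\ge1$ points in $W$, it returns an integer $\tilde n$ with $\tilde n\le n\le(1+\xi)\tilde n$, and $T$ independent uniform samples from the newest $\tilde n$ points. The value $\tilde n$ does not depend on the sampler's coins.
\end{lemma}

\begin{proof}
For each $h=0,\dots,\lfloor\log_2m\rfloor$, every $2^h$-th point of the substream starts a \emph{checkpoint} of level $h$. A checkpoint counts the points of the substream from its start onward. It keeps $T$ samples of them, each independently replaced by the $j$-th point with probability $1/j$. We keep the newest $q=\lceil4/\xi\rceil$ checkpoints of each level, and delete a checkpoint when its first point leaves the window. We answer with the oldest remaining checkpoint, if there is one.

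Let $h\ge0$ be least with $n\le q2^h$. If $h=0$, the oldest of the $n$ points still has its checkpoint, and $\tilde n=n$. Otherwise $2^h<2n/q\le\xi n/2$, so level $h$ exists. At most $q$ checkpoints of this level start in $W$, so all of them are kept, and the first misses fewer than $2^h$ of the $n$ points. Hence $\tilde n\ge(1-\xi/2)n\ge n/(1+\xi)$.
\end{proof}

The last ingredient concerns a single ring. Its proof is in Appendix~\ref{app:ring}.

\begin{lemma}
\label{lem:ring}
Let $R$ consist of $n$ points within distance $r$ of a point $a$. Let $S$ consist of $T$ independent uniform samples from a fixed subset $R'\subseteq R$ with $|R'|\ge(1-\eta)n$. With probability at least $1-\delta/(2m)$, for all $C$, all $x\in\R^k_{\ge0}$ with $|x|=n$, and all $\tilde x\in(1\pm\eta)x$,
\[
|\cost(S,C,\tilde x)-\cost(R,C,x)|\le O(\eps)\cost(R,C,x)+O(\eta)\,n\,(r/\eps)^z.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
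Fix an outcome of the budgets for which Lemma~\ref{lem:anchors} holds. This fixes the guess and the rings, and the samplers use independent coins. Lemma~\ref{lem:sampler} gives (i). There are at most $m$ rings, so with probability at least $1-\delta/2$, Lemma~\ref{lem:ring} holds for all of them. Summing over the rings,
\[
|\widetilde F(C,\tilde x)-F(C,x)|
\le O(\eps)F(C,x)+O(\eta\eps^{-z})\sum_{p\in W}r_p^z
\le O(\eps)\big(F(C,x)+\OPT\big).
\]
No assignment is cheaper than sending each point to its nearest center, so $\OPT\le F(C,x)$. This gives (ii).

There are $O(\log(2md\Delta))$ guesses, each with at most $2KJL$ samplers, which gives the space bound. All counters fit in a word, however long the stream is: ages can be capped at $m$, and positions in a substream are needed only modulo $2^{\lfloor\log_2m\rfloor}$.
\end{proof}

\section{Streaming Algorithms}
\label{sec:streaming}

We first note that the sketch is a coreset up to a small error in its weights.

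\begin{theorem}[{\cite[Theorem 4.1]{CJYZZ25}}]
\label{thm:coreset}
In space $\poly(\eps^{-1}kd\log(m\Delta/\delta))$ one can maintain a weighted subset $S$ of the window such that, with probability at least $1-\delta$, some assignment-preserving $\eps$-coreset $S'$ has the same points as $S$ and satisfies $w_S\in(1\pm\eps)w_{S'}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sketch}, treating all points as one type. Give each sample in $S_R$ the weight $\tilde n_R/T$ in $S$ and $|R|/T$ in $S'$, adding up the weights of repeated samples. The weights are close by (i). The values $\cost(W,C,\Gamma)$ and $\cost(S',C,\Gamma)$ are the minima of $F(C,x)$ and $\widetilde F(C,x)$ over the same matrices $x$, namely those with row sums $|R|$ and column sums $\Gamma$. Now apply (ii) with $\tilde x=x$, and rescale $\eps$.
\end{proof}

If the types are kept, the same proof preserves the cost under a separate constraint $\Gamma$ for each type.

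\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the conclusion of Lemma~\ref{lem:sketch} holds. Assume also that $W$ has an $(\alpha,\beta)$-fair clustering, since otherwise there is nothing to prove.

\textbf{Our algorithm.}
A \emph{plan} is a nonnegative integer matrix $x$ with one row for each ring and $k$ columns. It is \emph{admissible} if
\[
\tilde n_R\le|x_R|\le(1+\xi)\tilde n_R
\qquad\text{and}\qquad
\alpha_j\sum_Rx_{R,i}\le\sum_{R\subseteq P_j}x_{R,i}\le\beta_j\sum_Rx_{R,i}
\]
for all $R$, $i$ and $j$. Let $G=[1,\Delta]^d\cap\frac1N\Z^d$ with $N=\lceil md/\eps\rceil$. The algorithm tries all $C\in G^k$ and all admissible plans, finds a pair $(\widehat C,\hat x)$ that minimizes $\widetilde F$, and outputs $\widehat C$.

The search stores two pairs and solves one $T\times k$ transportation problem at a time, so it stays within the space bound. Computing the distances to relative error $\eps$ affects only the $O(\eps)$ terms below.

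\textbf{A cheap admissible plan exists.}
Take an optimal fair clustering, with centers in $[1,\Delta]^d$. If all points of a cluster share a location, we can take that location as its center, and it lies in $G$. In any other nonempty cluster, some point is at distance at least $1/2$ from the center, so the vector of distances has $\ell_z$-norm at least $1/2$. Rounding the center to $G$ moves it by at most $\eps/(2m)$, which raises this norm by at most $\eps/2$. So with suitable centers $C^*\in G^k$, the clustering costs at most $(1+\eps)^z\OPTf$.

Let $x^*_{R,i}$ be the number of points of $R$ in its $i$-th cluster. The plan $x^*$ is admissible by (i). Hence, by (ii),
\begin{equation}
\label{eq:upper}
\widetilde F(\widehat C,\hat x)\le\widetilde F(C^*,x^*)\le(1+O(\eps))F(C^*,x^*)\le(1+O(\eps))\OPTf.
\end{equation}

\textbf{Correcting the counts.}
In each row of $\hat x$, add $|R|-|\hat x_R|$ to one largest entry, and call the result $x$. The amount added has absolute value at most $\xi\tilde n_R\le\xi|\hat x_R|$, and that entry is at least $|\hat x_R|/k$. Since $k\xi=\eta/2$, the matrix $x$ is a plan with row sums $|R|$ and
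\[
x\in(1\pm\eta/2)\hat x,\qquad\text{hence}\qquad\hat x\in(1\pm\eta)x.
\]
By integrality of the transportation problem in each ring, $W$ has a clustering that puts $x_{R,i}$ points of $R$ in cluster $i$ and costs $F(\widehat C,x)$ with centers $\widehat C$. By (ii) and~\eqref{eq:upper}, this cost is at most $(1+O(\eps))\OPTf$.

In passing from $\hat x$ to $x$, the fraction of any group in any nonempty cluster changes by a factor between $\frac{1-\eta/2}{1+\eta/2}\ge1-\eps$ and $\frac{1+\eta/2}{1-\eta/2}\le1+\eps$. So the clustering is $((1-\eps)\alpha,(1+\eps)\beta)$-fair. Rescaling $\eps$ completes the proof.
\end{proof}

If empty clusters are to be forbidden, require admissible plans to have positive column sums. The proof is unchanged, because the correction keeps positive entries positive.

\appendix

\section{Lower Bound}
\label{app:lb}

In the Index problem, Alice holds $u\in\{0,1\}^n$ and sends one message to Bob, who holds $i\in[n]$ and must output $u_i$. Any randomized protocol that succeeds with probability at least $2/3$ uses $\Omega(n)$ bits, even with shared randomness~\cite{KNR99}.

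\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $m=2n$. We work on a line with two groups, red and blue, and require every cluster to be half red and half blue. A \emph{pair} is a red point followed by a blue point at the same location.

For $j=1,\dots,n$, Alice inserts a pair at $1$ if $u_j=0$ and at $\Delta$ if $u_j=1$. She sends the algorithm's memory to Bob, who inserts $i-1$ pairs at $1$ and then one red point at $1$. The window now consists of the blue point of Alice's $i$-th pair, $n-1$ complete pairs, and Bob's last red point. It is balanced, so a fair clustering exists.

If $u_i=0$, each location is balanced and $\OPTf=0$. If $u_i=1$, location $\Delta$ has more blue points than red ones, so every fair clustering has a cluster that meets both locations. Then $\OPTf\ge2((\Delta-1)/2)^z$. This is positive, and it is at least $\Delta-1$ when $\Delta\ge3$. In all cases it exceeds $2(\Delta/2-1)$. Either kind of approximation therefore tells Bob the value of $u_i$.
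\end{proof}

\section{Proof of Lemma~\ref{lem:ring}}
\label{app:ring}

If $r=0$, the two costs are $\sum_i\tilde x_i\|a-c_i\|^z$ and $\sum_ix_i\|a-c_i\|^z$, and the claim follows from $\eta\le\eps$. Let $r>0$ and put $H=(2r/\eps)^z$. We consider functions on the ball of radius $r$ around $a$, and write $\avg_Xf$ for the average of $f$ over $X$. Let $\calG$ consist of the zero function and the functions $p\mapsto\|p-c\|^z$ with $\|c-a\|\le r/\eps$. Let
\[
Y=\{y\in[0,H]^k:\min_iy_i=0\},\qquad
\calF=\Big\{\min_{i\in[k]}(g_i+y_i):g_1,\dots,g_k\in\calG,\ y\in Y\Big\}.
\]
All functions in $\calG$ and $\calF$ take values in $[0,H]$.

\textbf{Sampling.}
The ball of radius $r/\eps$ around $a$ contains an $\eta r$-net of size at most $(3/\eta^2)^d$. Moving $c$ to the net changes $\|p-c\|^z$ by at most $z(2r/\eps)^{z-1}\eta r\le z\eta H$. Rounding $y_i$ down to a multiple of $\eta H$ changes it by at most $\eta H$. So every $f\in\calF$ is uniformly within $(z+1)\eta H$ of one of $\eta^{-O(kd)}$ fixed members of $\calF$.

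By Hoeffding's inequality, the averages of a fixed member over $S$ and over $R'$ differ by more than $\eta H$ with probability at most $2e^{-2\eta^2T}$. Its averages over $R'$ and over $R$ differ by at most $\eta H$. By a union bound and the choice of $T$, with probability at least $1-\delta/(2m)$,
\begin{equation}
\label{eq:uniform}
|\avg_Sf-\avg_Rf|\le(2z+4)\eta H\qquad\text{for all }f\in\calF.
\end{equation}
Assume~\eqref{eq:uniform}, and fix $C$, $x$ and $\tilde x$ as in the lemma.

\textbf{Far centers.}
If $\|c_i-a\|\le r/\eps$, put $v_i=0$ and $g_i(p)=\|p-c_i\|^z$. Otherwise put $v_i=\|a-c_i\|^z$ and $g_i=0$. In the second case $\|p-c_i\|\in(1\pm\eps)\|a-c_i\|$ for all $p\in R$. Define $U(X,\Gamma)$ like $\cost(X,C,\Gamma)$, but with $v_i+g_i(p)$ in place of $\|p-c_i\|^z$. Then
\begin{equation}
\label{eq:far}
(1-\eps)^zU(X,\Gamma)\le\cost(X,C,\Gamma)\le(1+\eps)^zU(X,\Gamma)\qquad\text{for }X\in\{R,S\}.
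\end{equation}

\textbf{Duality.}
Center $i$ receives weight exactly $\Gamma_i$, so the terms $v_i$ contribute $\langle v,\Gamma\rangle$ to every assignment. Let $f_y=\min_i(g_i+y_i)$. Linear programming duality, with a multiplier $y_i$ for the constraint at center $i$, gives
\[
U(X,\Gamma)=\langle v,\Gamma\rangle+\max_{y\in\R^k}\big(|\Gamma|\avg_Xf_y-\langle y,\Gamma\rangle\big).
\]
The maximum can be taken over $Y$. Indeed, adding a constant to all coordinates of $y$ does not change the objective, so we may assume $\min_iy_i=0$. Then $f_y\le H$, so lowering the coordinates above $H$ to $H$ leaves $f_y$ unchanged and does not decrease the objective.

For $y\in Y$ we have $f_y\in\calF$. We also have $\big||\tilde x|-n\big|\le\eta n$ and $|\langle y,\tilde x-x\rangle|\le\eta nH$. Comparing the two objectives at each $y\in Y$ and using~\eqref{eq:uniform},
\[
|U(S,\tilde x)-U(R,x)|\le\eta\langle v,x\rangle+(2z+4)\eta nH+2\eta nH\le\eta\,U(R,x)+O(\eta)\,nH.
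\]
Together with~\eqref{eq:far} and $\eta\le\eps\le1/2$, this proves the lemma.\qed

\end{document}
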